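\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Sharp asymptotics for Lipschitz percolation above tilted planes,\\ uniformly in the tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical density of closed sites for Lipschitz percolation above a tilted plane in $\Z^{d+1}$. We give an explicit formula for it which is asymptotically exact as $d\to\infty$, uniformly over all slopes. The largest relative error of the formula has exact order $1/(\log d\,(\log\log d)^2)$. For slope $\alpha\in(0,1)$ along every axis, the critical density is asymptotic to $(e(1-\alpha)d)^{-1/(1-\alpha)}$ as $d\to\infty$. In every fixed dimension it is asymptotic to $(d(1-\alpha)/c_d)^d$ as $\alpha\uparrow1$, where $c_d$ is the longest chain constant of Bollob\'as and Winkler. This supplies the prefactors in both limits studied by Drewitz, Scheutzow and Wilke-Berenguer.
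\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 60K35, 82B41, 82B43

\noindent\textbf{Keywords:} Lipschitz percolation, random surface, branching random walk, longest chain

\section{Introduction and main results}

Lipschitz percolation \cite{DDGHS} asks when the open sites of a percolation configuration contain the graph of a Lipschitz function. One of its uses is in the pinning of interfaces \cite{DDS}. Drewitz, Scheutzow and Wilke-Berenguer \cite{DSW} required the graph to stay above a tilted plane, and found the order of the critical density of closed sites in two limits: high dimension and maximal tilt. Here we find the prefactors in both limits, and we prove one formula that covers all planes at once.

Let the sites of $\Z^{d+1}$ be independently open with probability $p$ and closed with probability $q=1-p$, and write $\P_p$ for their law. Throughout, $|\cdot|$ is the $1$-norm. For a slope $a\in(-1,1)^d$, let $\mathsf{LIP}(a)$ be the event that some $F:\Z^d\to\Z$ satisfies, for all $x,x'\in\Z^d$,
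\[
|F(x)-F(x')|\le|x-x'|,\qquad (x,F(x))\text{ is open},\qquad F(x)>a\cdot x .
\]
A function with the first two properties is an \emph{open Lipschitz function}. As in \cite{DSW}, ergodicity of the vertical shift gives $\P_p(\mathsf{LIP}(a))\in\{0,1\}$. We set
\[
q_L(a):=\sup\{q:\P_{1-q}(\mathsf{LIP}(a))=1\}.
\]
We write $q_L(\alpha,d,k)$ when $k$ entries of $a$ equal $\pm\alpha$ and the others vanish. These are the slopes considered in \cite{DSW}, where it is shown that the corresponding inverted pyramids have the same critical value, and that
\begin{equation}\label{old}
q_L(\alpha,d,d)\asymp d^{-1/(1-\alpha)}\quad(d\to\infty),\qquad q_L(\alpha,d,k)\asymp(1-\alpha)^k\quad(\alpha\uparrow1).
\end{equation}
The order $1/d$ for $\alpha=0$ is due to Grimmett and Holroyd \cite{GH}. The upper and lower constants in \cite{DSW} match only in the second limit with $d=1$, and the constants depend on the parameters held fixed.

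Define
\begin{equation}\label{qstar}
q_*(a):=\max_{\theta>0}\ e^{-\theta}\prod_{i=1}^d\frac{\cosh\theta-\cosh(a_i\theta)}{\sinh\theta},
\end{equation}
and let $\Delta_d:=1/(\log d\,(\log\log d)^2)$ for $d\ge3$, with $\Delta_1=\Delta_2=1$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $d\ge1$ and all $a\in(-1,1)^d$,
\begin{equation}\label{uniform}
q_*(a)\le q_L(a)\le(1+C\Delta_d)\,q_*(a).
\end{equation}
The error term is optimal: for every large $d$ there is a slope $a$ with $q_L(a)\ge(1+c\Delta_d)\,q_*(a)$.
\end{theorem}

The second theorem turns both relations in \eqref{old} into asymptotic equivalences, for any number of tilted axes. Recall from \cite{BW} that the length of the longest coordinatewise increasing sequence among $n$ independent uniform points of $[0,1]^d$, divided by $n^{1/d}$, converges in probability to a constant $c_d$. One has $c_1=1$ and $c_2=2$ \cite{LS,VK}.

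\begin{theorem}\label{limits}\leavevmode
\begin{enumerate}
\item[(a)] Fix $\alpha\in(0,1)$. As $d\to\infty$, uniformly in $0\le k\le d$,
\[
q_L(\alpha,d,k)\sim\max_{t>0}\ t\exp(-kt^{1-\alpha}-2dt).
\]
If $k/d^{1-\alpha}\to\infty$, and in particular if $k=d$, then
\[
q_L(\alpha,d,k)\sim\big(e(1-\alpha)k\big)^{-1/(1-\alpha)}.
\]
\item[(b)] Fix $1\le k\le d$, and let $\gamma_{d,k}\in(0,\infty)$ be the Poisson growth constant of Lemma \ref{poisson}. As $\alpha\uparrow1$, we have $q_L(\alpha,d,k)\sim((1-\alpha)/\gamma_{d,k})^k$. Moreover $\gamma_{d,d}=c_d/d$, so that
\[
q_L(\alpha,d,d)\sim\Big(\frac d{c_d}\Big)^d(1-\alpha)^d,\qquad q_L(\alpha,2,2)\sim(1-\alpha)^2 .
\]
\item[(c)] Fix $\alpha_0>0$. As $d\to\infty$, uniformly in $\alpha\in[\alpha_0,1)$,
\[
q_L(\alpha,d,d)\sim\frac{((1-\alpha)d)^d}{(1+(1-\alpha)d)^{d+1/(1-\alpha)}} .
\]
\end{enumerate}
\end{theorem}

We do not obtain closed forms for $c_d$ with $d\ge3$, or for $\gamma_{d,k}$ with $k<d$.

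Our proofs build on several earlier ideas. The duality between surfaces and paths comes from \cite{DDGHS,GH}, and its use with coarse-graining above tilted planes from \cite{DSW}. The value $q_*$ is the density at which an associated branching random walk has speed zero, cf.\ \cite{Bi}. Second moments of oriented paths in high dimension go back to Kesten's argument in \cite{CD}; the closest such asymptotic result is that of Kesten and Su \cite{KS} on $\rho$-percolation, which gave the first upper bound in \eqref{old}. To get uniformity in $a$ we count only paths that are steered so as to admit few detours. The error $\Delta_d$ is a cutoff correction of the kind found by Brunet and Derrida \cite{BD}. For Theorem \ref{limits}(b) we pass to a semi-continuous Poisson model, as Basdevant, Gou\'er\'e and Th\'eret \cite{BGT} did for Bernoulli first-passage percolation.

Section \ref{aux} gives criteria for existence and non-existence of the surface, and introduces a random walk and the Poisson model. Section \ref{bounds} lists the individual bounds. They are proved in Section \ref{proofs}, which ends by deducing the two theorems.

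\section{Further notation and auxiliary results}\label{aux}

By symmetry we assume $a_i\ge0$ for all $i$. Unless stated otherwise, $c,C$ are positive absolute constants that may change from line to line, and $C_\ell$ depends only on $\ell$. For slopes of the form $(\alpha,\dots,\alpha,0,\dots,0)$ we put $\eps:=1-\alpha$.

\subsection{Chains}

For sites $z=(x,h)$, $z'=(x',h')$ and for $y\in\Z^d$, let
\[
s(z):=h-a\cdot x,\qquad \varphi(y):=|y|-a\cdot y\ge0,\qquad \gap(z,z'):=h'-h-|x'-x|.
\]
Then $\gap(z,z'')\ge\gap(z,z')+\gap(z',z'')$. Write $z\preceq z'$ if $\gap(z,z')\ge0$.

\begin{definition}
A \emph{chain} of length $n\ge0$ from $z_0$ is a sequence $z_1,\dots,z_n$ of distinct closed sites with $\gap(z_{j-1},z_j)=-1$ for all $j$. Its endpoint is $z_n$. The site $z_0$ need not be closed. We say that $z$ \emph{forces} $z'$ if some chain from $z$ has endpoint $\preceq z'$.
\end{definition}

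A chain records only the closed sites used by a reversed $\lambda$-path of \cite{DSW}. It is determined by $z_0$ and its horizontal steps $y_j=x_j-x_{j-1}$, and
\begin{equation}\label{increment}
s(z_j)-s(z_{j-1})=\varphi(y_j)-1\ge-1 .
\end{equation}

\begin{lemma}[Existence criterion]\label{exist}
Partition $\Z^{d+1}$ into finite cells. For cells $Q,Q'$ let $s(Q):=\min_Qs$, and let $Q\to_nQ'$ be the event that a chain of length $n$ from a site of $Q$ ends in $Q'$. If, for some $n\ge1$ and $\theta>0$,
\[
\varrho:=\sup_Q\sum_{Q'}\P_p(Q\to_nQ')\,e^{-\theta(s(Q')-s(Q))}<1,
\]
then $q\le q_L(a)$.
\end{lemma}

\begin{proof}
A chain of length $jn$ splits into $j$ chains of length $n$ that use disjoint sets of closed sites. Each event $Q\to_nQ'$ is decreasing and depends on finitely many sites. By the BK inequality \cite[Section 2.3]{G}, the sum above with $jn$ in place of $n$ is at most $\varrho^j$. Summing over $j$ and using \eqref{increment}, we see that $s$ is a.s.\ bounded below on the set $\mathcal C$ of endpoints of chains from $0$. Put
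\[
F(x):=\min\{h'-1+|x-x'|:(x',h')\in\mathcal C\}\ \ge\ a\cdot x-1+\inf_{\mathcal C}s .
\]
This function is Lipschitz. If $(x,F(x))$ were closed, it would belong to $\mathcal C$, which would give $F(x)\le F(x)-1$. So $F$ is open. Hence the probability of finding an open Lipschitz function above $a\cdot x-j$ tends to $1$ as $j\to\infty$. By translation invariance it equals $\P_p(\mathsf{LIP}(a))$ for every integer $j$.
\end{proof}

\begin{lemma}[Non-existence criterion]\label{nonexist}
Let $\pi:\Z^d\to\Z$ be additive, and let $I$ be a set of $T\ge1$ consecutive integers. Let $U$ be a random site with finitely many possible values, determined by the states of the sites $(x,h)$ with $\pi(x)\in I$. Suppose that $\pi$ maps the horizontal part of $U$ to $T$, that $0$ forces $U$, and that $\E_p[s(U)]<0$. Then $q\ge q_L(a)$.
\end{lemma}

\begin{proof}
Let $F$ be an open Lipschitz function passing strictly below $z$. If $z\preceq z'$, then $F(x')<h'$. If $\gap(z,z')=-1$, then $F(x')\le h'$, and equality is impossible when $z'$ is closed. So $F$ passes strictly below every site forced by $z$.

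Starting from $(0,h)$, repeatedly apply translates of the rule defining $U$. The $j$-th application examines only sites with $\pi(x)\in I+(j-1)T$, so the increments are i.i.d.\ and $s\to-\infty$ a.s. Thus a.s.\ no open Lipschitz function with $F(0)<h$ stays above the plane, for any $h$.
\end{proof}

\begin{lemma}[Comparison]\label{compare}
If $z^*\preceq z_0$ and $z_1,\dots,z_n$ is a chain from $z_0$, then some subsequence is a chain from $z^*$ with endpoint $\preceq z_n$.
\end{lemma}

\begin{proof}
Suppose a subsequence of $z_1,\dots,z_{j-1}$ is a chain from $z^*$ with endpoint $z\preceq z_{j-1}$. Then $\gap(z,z_j)\ge-1$. If equality holds, append $z_j$. Otherwise $z\preceq z_j$ already.
\end{proof}

\subsection{A random walk}

For $\theta>0$ let $u_i:=\theta(1-a_i)$, $\bar u_i:=\theta(1+a_i)$ and $\tau_i(y):=u_iy^++\bar u_iy^-$ for $y\in\Z$. Thus $\theta\varphi(y)=\sum_i\tau_i(y_i)$ for $y\in\Z^d$. Set
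\[
Z_i:=\sum_{y\in\Z}e^{-\tau_i(y)}=\frac{1-e^{-2\theta}}{(1-e^{-u_i})(1-e^{-\bar u_i})},\qquad \mu_i:=\frac{e^{-\tau_i}}{Z_i},\qquad Z:=\prod_iZ_i,\qquad\mu:=\bigotimes_i\mu_i .
\]
Then \eqref{qstar} reads $q_*=\max_\theta e^{-\theta}/Z$. The measure $\mu_i$ is the law of $G-\bar G$, for independent geometric variables on $\N_0$ with ratios $e^{-u_i}$ and $e^{-\bar u_i}$. In particular,
\begin{equation}\label{signs}
\mu_i(y>0)\le e^{-u_i},\qquad\mu_i(y<0)\le e^{-\bar u_i}\le e^{-\theta}.
\end{equation}
Let $g_i$ and $V_i$ be the mean and variance of $\tau_i$ under $\mu_i$. The entropy of $\mu_i$ is $H_i:=g_i+\log Z_i$. Put $g:=\sum_ig_i$ and $H:=\sum_iH_i$. Under $\bP$, let $Y_1,Y_2,\dots$ be i.i.d.\ with law $\mu$, and let $X_m:=Y_1+\dots+Y_m$. A second subscript denotes a coordinate.

\begin{lemma}\label{walk}
Let $f(t):=t/(e^t-1)$.
\begin{enumerate}
\item[(i)] $g_i$ is nonincreasing in $\theta$, and $\max\{f(u_i),\theta/\sinh\theta\}\le g_i\le\min\{1,V_i\}$. If $a_i=0$, then $g_i=\theta/\sinh\theta$.
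\item[(ii)] $g_i\ge c(1+u_i)e^{-u_i}$, $V_i\ge c(1+u_i)^2e^{-u_i}$, and $\int\tau_i^\ell\,d\mu_i\le C_\ell(1+u_i)^\ell e^{-u_i}$ for $\ell\ge1$.
\item[(iii)] The maximum in \eqref{qstar} is attained at the unique $\theta_*$ with $g(\theta_*)=\theta_*$, and $\log(2d)\le\theta_*\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating $\log Z_i$ gives $g_i=f(u_i)+f(\bar u_i)-f(2\theta)$ and $V_i=g_i-\theta g_i'$. The function $f$ is convex and decreasing, $f(0+)=1$, and $u_i+\bar u_i=2\theta$. Hence $g_i\ge f(u_i)$ and $\theta/\sinh\theta=2f(\theta)-f(2\theta)\le g_i\le1$. Moreover,
\[
\theta g_i'=u_i\big(f'(u_i)-f'(2\theta)\big)+\bar u_i\big(f'(\bar u_i)-f'(2\theta)\big)\le0 .
\]

(ii) The first bound follows from (i). Conditioned on $y\ge0$, which has probability at least $1/2$, the measure $\mu_i$ is the law of $G$. So $V_i\ge\frac12u_i^2e^{-u_i}/(1-e^{-u_i})^2$. For the last bound use $\tau_i(G-\bar G)\le u_iG+\bar u_i\bar G$. Given $G\ge1$, the variable $u_iG$ is stochastically dominated by $u_i$ plus a standard exponential variable, and likewise for $\bar G$.

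(iii) The derivative of $\log(e^{-\theta}/Z)$ is $g/\theta-1$. By (i), $g/\theta$ is strictly decreasing and lies between $d/\sinh\theta$ and $d/\theta$.
\end{proof}

We use two classical inequalities for a sum $\Xi=\sum_j\Xi_j$ of independent centered variables with total variance $\Sigma^2$; see \cite{Pe}. Rosenthal's inequality states that $\bE|\Xi|^\ell\le C_\ell(\Sigma^\ell+\sum_j\bE|\Xi_j|^\ell)$ for $\ell\ge2$. If each $\Xi_j$ is distributed as some $\tau_i-g_i$ with $u_i\le u_{\max}$, then the Berry--Esseen inequality and (ii) give
\begin{equation}\label{BE}
\sup_t|\bP(\Xi\le t\Sigma)-\Phi(t)|\le C\Sigma^{-3}\sum_j\bE|\Xi_j|^3\le C(1+u_{\max})/\Sigma,
\end{equation}
where $\Phi$ is the standard normal distribution function.

\subsection{A Poisson model}

Fix $1\le k\le d$. Let $\Pi_\lambda$ be a Poisson process on $\R^k\times\Z^{d-k}\times\Z$ whose intensity is $\lambda$ times the product of Lebesgue and counting measure. Write $v<v'$ for strict inequality in every coordinate. An \emph{increasing chain} is a sequence of points $(v_j,w_j,l_j)_{1\le j\le n}$ of $\Pi_\lambda$, $n\ge0$, such that, with $(v_0,w_0,l_0):=0$,
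\begin{equation}\label{incchain}
v_{j-1}<v_j,\qquad l_j=l_{j-1}+|w_j-w_{j-1}|-1 .
\end{equation}
Let $D_\lambda(t)$ be the supremum of $-l_n$ over increasing chains with $|v_n|\le t$.

\begin{lemma}\label{poisson}
There is $\gamma_{d,k}\in(0,\infty)$ such that $D_\lambda(t)/t\to\gamma_{d,k}\lambda^{1/k}$ in $L^1$ as $t\to\infty$. Furthermore, $\gamma_{d,d}=c_d/d$.
\end{lemma}

\begin{proof}
By scaling we take $\lambda=1$ and drop it from the notation. Since $\sum_{j\in\Z}e^{-|j|}\le3$, summing $e^{-l_n}$ over all increasing chains gives
\[
\E e^{D(t)}\le\sum_{n\ge0}\frac{t^{nk}}{(nk)!}(3^de)^n\le e^{3^det}.
\]
Take the endpoint of an optimal chain for $D(t)$, increase its $v$-part until it has norm $t$, and start again from there. This shows $D(t+t')\ge D(t)+\tilde D(t')$ with an independent copy $\tilde D(t')$. By superadditivity, $\E D(t)/t$ converges to some $\gamma_{d,k}\in(0,\infty)$. Iterating with a large fixed $t'$ and applying the law of large numbers gives $\E(D(t)/t-\gamma_{d,k})^-\to0$. The $L^1$ convergence follows.

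Now let $k=d$, so that the $j$-th point of a chain lies on level $-j$. We merge the levels into one Poisson process, by a Markovian exploration of the type used for Hammersley lines, e.g.\ in \cite{BG}. For $v>0$ let $L(v)$ be the greatest length of an increasing chain with $v_n<v$. Call $v$ a \emph{record} if $(v,-1-L(v))\in\Pi$. If $v$ is a record and $v<v'$, then $L(v')>L(v)$. Conversely, given a chain of length $n\ge1$ ending at $v'$, choose an endpoint $v\le v'$ of such a chain with minimal norm. Then $L(v)=n-1$, so $v$ is a record. By induction, $L(v)$ is the length of the longest increasing sequence of records below $v$, and $D(t)$ is that of the longest one in the simplex $\{v>0:|v|\le t\}$.

Reveal $\Pi$ in order of increasing $|v|$. After $j$ records have been found, the next is given by the first point of $\Pi$ on the graph of $-1-L_j$, where $L_j$ is computed from these $j$ records. By the strong Markov property, the unrevealed points on this graph project to a Poisson process of unit intensity. So the records form a unit Poisson process on $(0,\infty)^d$.

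By \cite{BW} and scaling, the longest increasing sequence of records in $[0,tv]$ has length $(c_d+o(1))\,t(v_1\cdots v_d)^{1/d}$ in probability. The unit simplex contains $(0,1/d]^d$. For any $\beta>0$ it is covered by finitely many boxes $[0,v]$ with $|v|\le1+\beta$, and $(v_1\cdots v_d)^{1/d}\le|v|/d$. Hence $\gamma_{d,d}=c_d/d$.
\end{proof}

To connect this model with percolation, let $a=(\alpha,\dots,\alpha,0,\dots,0)$ have $k$ nonzero entries, and give the site $z=(x,h)$ the coordinates
\begin{equation}\label{coords}
v=\eps(x_1,\dots,x_k),\qquad w=(x_{k+1},\dots,x_d),\qquad l=h-x_1-\dots-x_k .
\end{equation}
In these coordinates $\varphi(x)\ge|v|+|w|$, and
\begin{equation}\label{gapcoords}
s(z)=l+\sum_iv_i,\qquad\gap(z,z')=l'-l-|w'-w|-\frac2\eps\sum_i(v_i'-v_i)^- .
\end{equation}
Let $q=\lambda\eps^k$ and fix a bounded box $\Lambda$ in the new coordinates. Poisson approximation provides a coupling under which the following holds with probability tending to $1$ as $\eps\to0$.
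\begin{enumerate}
\item[(P)] The closed sites in $\Lambda$ are the points of $\Pi_\lambda\cap\Lambda$ with $v$ rounded to $\eps\Z^k$. They differ from each other and from the origin by more than $\sqrt\eps$ in every coordinate of $v$.
\end{enumerate}

\section{Bounds on the critical probabilities}\label{bounds}

\subsection{Lower bounds for $q_L$}

\begin{proposition}[General bound]\label{LB}
For all $d$ and $a$ we have $q_L(a)\ge q_*(a)$.
\end{proposition}

\begin{proposition}[Size of the correction]\label{LBsharp}
Let $d$ be large, and let $a$ have $k=\lceil6\log d\rceil$ entries equal to some $\alpha\in[1-1/d,1)$ and all other entries zero. Then $q_L(a)\ge(1+c\Delta_d)q_*(a)$.
\end{proposition}

\begin{proposition}[Maximal tilt]\label{LBalpha}
For $1\le k\le d$ we have $\liminf_{\alpha\uparrow1}\eps^{-k}q_L(\alpha,d,k)\ge\gamma_{d,k}^{-k}$.
\end{proposition}

\subsection{Upper bounds for $q_L$}

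\begin{proposition}[High dimension]\label{UB}
There is an absolute constant $\theta_0$ such that, whenever $\theta_*\ge\theta_0$,
\[
q_L(a)\le\exp\Big(\frac C{\theta_*\log^2\theta_*}\Big)\,q_*(a).
\]
\end{proposition}

\begin{proposition}[General bound]\label{UBcrude}
For all $d$ and $a$ we have $q_L(a)\le2e(16d)^dq_*(a)$.
\end{proposition}

\begin{proposition}[Maximal tilt]\label{UBalpha}
For $1\le k\le d$ we have $\limsup_{\alpha\uparrow1}\eps^{-k}q_L(\alpha,d,k)\le\gamma_{d,k}^{-k}$.
\end{proposition}

\section{Proofs}\label{proofs}

\subsection{Lower bounds for $q_L$}

Take $\theta=\theta_*$, so that $\mu(y)=q_*e^{-\theta(\varphi(y)-1)}$. A given sequence of $n$ steps is a chain with probability at most $q^n$. Hence, for any set $A$ of sites,
\begin{equation}\label{first}
\sum_{z\in A}\P_p(0\to_nz)e^{-\theta s(z)}\le\Big(\frac q{q_*}\Big)^n\,\bP\Big(\Big(X_n,\sum_{j=1}^n|Y_j|-n\Big)\in A\Big).
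\end{equation}

\begin{proof}[Proof of Proposition \ref{LB}]
For $q<q_*$ apply Lemma \ref{exist} with single sites as cells, using \eqref{first} with $n=1$ and $A=\Z^{d+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LBsharp}]
Since $\theta\le d$, we have $u_i\le1$ and thus $g_i\ge f(1)>1/2$ for $i\le k$. So $\theta=g\ge k/2\ge3\log d$. Then $\theta\le k+d\theta/\sinh\theta\le k+\theta/2$, and therefore $k/2\le\theta\le2k$. For a large absolute constant $K$, put
\[
n:=\lceil K\theta\log^2\theta\rceil,\qquad q:=e^{1/(4n)}q_*,\qquad L:=10\log\theta .
\]
It suffices to verify the criterion of Lemma \ref{exist} for single sites.

Let $A$ consist of the sites $z=(x,|x|-n)$ with $x\in\N_0^k\times\{0\}$ and $s(z)=\eps|x|-n>L$. By \eqref{signs}, all $n$ steps of the walk lie in $\N_0^k\times\{0\}$ except with probability at most $2nde^{-\theta}=o(1)$. The sum $\theta\sum_{j\le n}(\varphi(Y_j)-1)$ is centered, with variance at least $ng=n\theta$. So \eqref{first} and \eqref{BE} give, for large $K$ and $d$,
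\[
\sum_{z\notin A}\P_p(0\to_nz)e^{-\theta s(z)}\le e^{1/4}\Big(\frac12+\frac{C\theta L}{\sqrt{n\theta}}+o(1)\Big)\le\frac45 .
\]
On $A$ we use only $\P_p(0\to_nz)\le q\le2e^{-\theta}(1-e^{-\eps\theta})^k$, together with $\theta s(z)\ge\theta L/2+\theta s(z)/n$. This yields
\[
\sum_{z\in A}\P_p(0\to_nz)e^{-\theta s(z)}\le2e^{-\theta L/2}\Big(\frac{1-e^{-\eps\theta}}{1-e^{-\eps\theta/n}}\Big)^k\le2\theta^{-5\theta}n^k\le2\theta^{-\theta},
\]
because $n\le\theta^2$ and $k\le2\theta$. Thus $\varrho<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LBalpha}]
Fix $\lambda$ with $\gamma:=\gamma_{d,k}\lambda^{1/k}<1$, and let $q=\lambda\eps^k$. Let $b\ge1$ and $M\ge k+2$ be integers, and put $n:=Mb$. In this proof constants may depend on $d$ and $\lambda$, but not on $b$, $M$ or $\eps$. As cells we take the cubes of a grid of side $b$ in the coordinates \eqref{coords}. On each cell $s$ varies by at most $(k+1)b$.

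A chain of length $n$ with $s(z_n)-s(z_0)\le R$, where $R\ge0$, has $\sum_j\varphi(y_j)\le n+R$. By \eqref{increment} and \eqref{gapcoords}, it stays within distance $2(n+R)$ of $z_0$ in each of the new coordinates. Call the chain \emph{bad} if $s(z_n)-s(z_0)\le(k+2)b$. Let $P_{\rm bad}$ be the supremum, over cells $Q$, of the probability that a bad chain starts in $Q$.

\smallskip\noindent\emph{Step 1: Bad chains are unlikely.} We claim that for large fixed $M$,
\begin{equation}\label{bad}
\lim_{b\to\infty}\limsup_{\eps\to0}P_{\rm bad}=0 .
\end{equation}
Given $Q$, let $z^*$ have the minimal $v$- and $w$-coordinates in $Q$, and $l$-coordinate $\min_Ql-db$. Then $z^*\preceq z$ for all $z\in Q$. Translate so that $z^*=0$. A bad chain from $Q$ then lies in $\Lambda=[-Cn,Cn]^{d+1}$ and satisfies $s(z_n)\le Cb$.

Suppose that such a chain exists, that (P) holds, and that $\eps$ is small. By \eqref{gapcoords}, two distinct sites among the origin and the closed sites of $\Lambda$ can have $\gap(z,z')\ge-1$ only if $v<v'$. As $\gap(0,z_1)\ge-1$, the Poisson points corresponding to the chain satisfy
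\begin{equation}\label{seq}
0<v_1<\dots<v_n,\qquad\text{\eqref{incchain} holds for }j\ge2,\qquad\sum_{j=2}^n|w_j-w_{j-1}|\le2n .
\end{equation}
By Lemma \ref{compare}, a subsequence is an increasing chain ending on a level at most $l_n$. Hence $D_\lambda(|v_n|)\ge-l_n\ge|v_n|-Cb$. By Lemma \ref{poisson} and monotonicity of $D_\lambda$, with probability tending to $1$ as $b\to\infty$ we have $D_\lambda(t)\le\gamma t+b$ for all $t\le Cn$. On this event $|v_n|\le Cb$, since $\gamma<1$.

The expected number of sequences in $\Pi_\lambda\cap\Lambda$ satisfying \eqref{seq} and $|v_n|\le Cb$ is at most
\[
(Cn)^d\,e^{2n}3^{dn}\,\lambda^n\frac{(Cb)^{nk}}{(nk)!}\le(Cn)^d(C/M)^{nk}.
\]
Here $(Cn)^d$ counts the choices of $(w_1,l_1)$, and $e^{2n}3^{dn}$ those of $w_2,\dots,w_n$. For large $M$ the bound tends to $0$ as $b\to\infty$, which proves \eqref{bad}.

\smallskip\noindent\emph{Step 2: The criterion.} Fix such an $M$ and take $\theta=K/b$ in Lemma \ref{exist}. Consider the cells $Q'$ with $\P_p(Q\to_nQ')>0$. All have $s(Q')-s(Q)\ge-2Mb$, and at most $C(M+j)^{d+1}$ of them have $s(Q')-s(Q)\le jb$. If $s(Q')-s(Q)\le b$, then $Q\to_nQ'$ requires a bad chain. Therefore
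\[
\varrho\le C(M+1)^{d+1}e^{2KM}P_{\rm bad}+C\sum_{j\ge1}(M+j+1)^{d+1}e^{-Kj}.
\]
Choose $K$ so that the second term is below $1/2$, and then choose $b$ by \eqref{bad}. We get $\varrho<1$ for all small $\eps$.
\end{proof}

\subsection{Upper bounds for $q_L$}

Three lemmas prepare the proof of Proposition \ref{UB}. In them $\theta$ is larger than an absolute constant and satisfies
\begin{equation}\label{standing}
\theta/2\le g\le\theta .
\end{equation}
Lemma \ref{walk}(i) then gives $d\le e^\theta$. All estimates are uniform in $d$ and $a$. A quantity is \emph{negligible} if it is at most $C_\ell\theta^{-\ell}$ for every $\ell$.

Call a sequence in $\Z^d$ \emph{monotone} if no coordinate takes both signs along it. The number of monotone sequences of length $m$ with sum $x$ is
\[
\cN_m(x):=\prod_{i=1}^d\binom{|x_i|+m-1}{m-1},\qquad\text{and we put}\qquad R_m(x):=e^{-(m-1)H}\cN_m(x).
\]
At $q=e^{-H}$, this is the expected number of monotone chains of length $m$ between two given sites at the appropriate heights, given that the second is closed. Note that $R_1=1$. With $\psi_m(t):=\log\binom{|t|+m-1}{m-1}$ we have, for $t\in\Z$,
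\begin{equation}\label{psi}
\psi_m(t)\le|t|\log m,\qquad\psi_m(t)\le m\log Z_i+\tau_i(t)+\log\mu_i^{*m}(t).
\end{equation}
The second bound holds because each monotone sequence of $m$ integers with sum $t$ has probability $Z_i^{-m}e^{-\tau_i(t)}$.

\begin{lemma}[Short intervals]\label{short}
There is an absolute constant $\delta\in(0,1)$ such that $\bP(R_m(X_m)>e^{-\delta\theta})$ is negligible, uniformly in $2\le m\le\theta^{1/8}$.
\end{lemma}

\begin{proof}
We first bound the mean of $\log R_m(X_m)$. Write $\mathrm{Ent}$ for entropy. By \eqref{psi} and subadditivity of $\tau_i$,
\[
\bE\log R_m(X_m)\le H-\mathrm{Ent}(X_m)\le H-\mathrm{Ent}(X_2)=-\sum_iI_i,
\]
where $I_i$ is the mutual information of $Y_{1,i}$ and $X_{2,i}$. Fix $i$, write $u=u_i$ and $t=\lceil1/u\rceil$, and let $A=\{Y_{1,i}\ge t\}$ and $A'=\{X_{2,i}\ge t\}$. Since $\max\{1,u\}\le ut\le1+u$,
\[
\bP(A)\ge\tfrac12e^{-1-u},\qquad\bP(A'\mid A)\ge1-e^{-\theta},\qquad\bP(A')\le1-(1-e^{-ut/2})^2\le e^{-c(1+u)} .
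\]
The mutual information of the indicators of $A$ and $A'$ is at most $I_i$. With $h_2$ the binary entropy, this gives
\[
I_i\ge\bP(A)\Big(\bP(A'\mid A)\log\frac1{\bP(A')}-h_2\big(\bP(A'\mid A)\big)\Big)\ge c(1+u)e^{-u}\ge cg_i .
\]
Hence $\bE\log R_m(X_m)\le-2\delta\theta$ for an absolute $\delta\in(0,1)$.

For concentration we claim that the independent variables $\Psi_i:=\psi_m(X_{m,i})$ satisfy
\begin{equation}\label{moments}
\bE|\Psi_i-\bE\Psi_i|^\ell\le C_\ell m^{2\ell}g_i\qquad(\ell\ge2).
\end{equation}
If $u\ge1$, this follows from the first bound in \eqref{psi} and $\bE|Y_{1,i}|^\ell\le C_\ell e^{-u}\le C_\ell g_i$. If $u<1$, then $g_i\ge1/2$, and $\Psi_i$ differs by a constant from $\sum_{j=1}^{m-1}\log(u(|X_{m,i}|+j))$. Each summand has $L^\ell$-norm at most $C_\ell m$. Indeed, its positive part is at most $u|X_{m,i}|+m$, and its negative part has an exponential tail, because $\max\mu_i^{*m}\le\max\mu_i\le u$ implies $\bP(u(|X_{m,i}|+1)\le x)\le2x$. This proves \eqref{moments}.

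By Rosenthal's inequality, $\sum_i(\Psi_i-\bE\Psi_i)$ has $L^\ell$-norm at most $C_\ell m^2\sqrt\theta\le C_\ell\theta^{3/4}$. Markov's inequality completes the proof.
\end{proof}

On long intervals $R_m(X_m)$ need not be small with high probability, and the walk will have to be steered. Split the coordinates into \emph{dense} and \emph{sparse} ones,
\[
\cD:=\{i:u_i\le48\log\theta\},\qquad\cS:=\{i:u_i>48\log\theta\},
\]
and put $V:=\sum_{i\in\cD}V_i$ and $g_\cS:=\sum_{i\in\cS}g_i$.

\begin{lemma}[Long intervals]\label{long}
There is an absolute constant $\delta'>0$ with the following property. If $\theta^{1/8}<m\le\theta^3$ and $y_1,\dots,y_m\in\Z^d$ satisfy
\begin{align}
\sum_{j=1}^m\sum_{i\in\cD}(\tau_i(y_{j,i})-g_i)&\le\delta'\sqrt{\theta V}\log\theta+3\theta^{9/10},\label{dense}\\
\sum_{j=1}^m\sum_{i\in\cS}|y_{j,i}|&\le\frac{mg_\cS}{12\log\theta}+\sqrt\theta,\label{sparse}
\end{align}
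then $R_m(y_1+\dots+y_m)\le e^{-\theta}$.
\end{lemma}

\begin{proof}
Let $i\in\cD$ and $r=e^{-u_i}$. The geometric variable $G$ has variance $\omega=r/(1-r)^2$, and its characteristic function has modulus $(1+4\omega\sin^2(t/2))^{-1/2}$. Fourier inversion and Bernoulli's inequality give
\[
\max\mu_i^{*m}\le\frac1{2\pi}\int_{-\pi}^\pi\frac{dt}{1+2m\omega\sin^2(t/2)}=\frac1{\sqrt{1+2m\omega}}\le\frac{1-r}{\sqrt{1+mr}} .
\]
Since $\log Z_i\le-\log(1-r)+2e^{-\bar u_i}$ and $g_i+2e^{-\bar u_i}\le CV_i$, we obtain
\[
H_i+\log\max\mu_i^{*m}\le CV_i-\tfrac12\log(1+mr)\le-4\delta'V_i\log\theta
\]
for an absolute $\delta'>0$. To see the last inequality, distinguish two cases. If $r\ge m^{-1/2}$, then $\log(1+mr)\ge\frac1{16}\log\theta$ and $V_i\le C$. Otherwise $\log(1+mr)\ge\sqrt m\,r/2\ge\theta^{1/16}r/2$ and $V_i\le Cr\log^2\theta$.

By the second bound in \eqref{psi}, the dense coordinates therefore contribute to $\log R_m$ at most the left side of \eqref{dense} minus $4\delta'V\log\theta$. By the first bound, \eqref{sparse} and $H_i\ge g_i$, the sparse coordinates contribute at most
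\[
\tfrac14mg_\cS+3\sqrt\theta\log\theta-(m-1)g_\cS\le-4\delta'g_\cS\log\theta+o(\theta).
\]
Finally, $V+g_\cS\ge g\ge\theta/2$, and hence $\sqrt{\theta V}\le2(V+g_\cS)$. Altogether,
\[
\log R_m\le-2\delta'(V+g_\cS)\log\theta+o(\theta)\le-\theta.\qedhere
\]
\end{proof}

For a sequence $y=(y_1,\dots,y_N)$ write $x_j:=y_1+\dots+y_j$ and $\sigma_j:=\sum_{t\le j}(\theta\varphi(y_t)-g)$.

\begin{lemma}[A large set of good paths]\label{good}
There is an absolute constant $C_0$ such that one can find integers $N\in[c\,\theta^2\log^2\theta,\theta^3]$ and $t_0\in[0,N+C_0]$, and a set $\Gamma\subseteq(\Z^d)^N$ with $\mu^{\otimes N}(\Gamma)\ge e^{-\delta\theta/4}$, for which every $y\in\Gamma$ satisfies:
\begin{enumerate}
\item[(A)] $y$ is monotone, and $y_{j,1}\ge0$ for all $j$;
\item[(B)] $R_{j'-j}(x_{j'}-x_j)\le e^{-\delta\theta}$ whenever $0\le j$ and $j+2\le j'\le N$;
\item[(C)] $\sigma_j\ge-\delta\theta/4$ for all $j$, and $\sigma_N\le C_0\theta$;
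\item[(D)] $\lfloor(1-a_1)x_{N,1}\rfloor=t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\beta>0$ with $10^\beta\le e^{\delta/8}$ and $33\sqrt\beta\le\delta'$. Divide the first $n:=Bb$ steps of the walk into $B:=\lfloor\beta\theta\rfloor$ blocks of length $b:=\lfloor\beta\theta\log^2\theta\rfloor$. Put
\[
\xi_j:=\sum_{t\le j}\sum_{i\in\cD}(\tau_i(Y_{t,i})-g_i),\qquad\Sigma:=\sqrt{bV}.
\]

\smallskip\noindent\emph{Step 1: Steering the dense coordinates.} We define a new law $\bQ$ for $Y_1,\dots,Y_n$. If $V<\theta^{-1/2}$, let $\bQ:=\bP$. Otherwise sample the blocks one after another, conditioning block $t$, given the earlier ones, on
\[
(-1)^t\xi_{tb}\in[0,\Sigma],\qquad\max_{(t-1)b\le j\le tb}|\xi_j-\xi_{(t-1)b}|\le10\Sigma .
\]
The first condition asks $(-1)^t$ times the block increment to lie in an interval of length $\Sigma$ inside $[0,2\Sigma]$. Since $\Sigma\ge\theta^{1/4}$, \eqref{BE} and Kolmogorov's inequality show that the conditioning event has probability at least $\Phi(2)-\Phi(1)-\frac1{100}-o(1)\ge\frac1{10}$. Integrating out the blocks from last to first gives, in both cases,
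\begin{equation}\label{density}
\bQ(A)\le10^j\,\bP(A)\quad\text{if $A$ depends on the steps of at most $j$ blocks.}
\end{equation}
Under $\bQ$ the sparse coordinates keep their law and remain independent of the dense ones.

There is a deterministic $N\in[n-b,n]$ such that
\begin{equation}\label{window}
\bQ\Big(\max_{j\le N}|\xi_j|\le11\Sigma+\theta^{9/10},\ |\xi_N|\le\theta^{9/10}\Big)\ge\theta^{-2}.
\end{equation}
If $V<\theta^{-1/2}$, Kolmogorov's inequality gives this with $N=n$. Otherwise the bound on the maximum holds by construction, and $\xi$ reaches or crosses zero in the last block. Rosenthal's inequality and Lemma \ref{walk}(ii) give $\bE|\xi_1|^\ell\le C_\ell(\sqrt\theta\log\theta)^\ell$. By \eqref{density}, all increments of $\xi$ are thus at most $\theta^{9/10}$ in size, except with negligible probability. In that case $|\xi_j|\le\theta^{9/10}$ for one of the $b+1$ values $j\in[n-b,n]$, and we let $N$ be the most likely such value.

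\smallskip\noindent\emph{Step 2: The sparse coordinates.} Let $\zeta:=\sigma_N-\xi_N$. We claim that for a suitable $C_0$,
\begin{equation}\label{endpoint}
\bQ\big(-\delta\theta/8\le\zeta\le(C_0-1)\theta\big)\ge\theta^{-2}.
\end{equation}
The variable $\zeta$ is centered. As $V_i\le C\theta g_i$, its standard deviation $\Sigma_1$ is at most $\theta^3$. The error in \eqref{BE} is at most $C_1\theta/\Sigma_1$, with an absolute $C_1\ge1$. If $\Sigma_1\ge15C_1\theta$, then
\[
\bQ(0<\zeta\le15C_1\theta)\ge(15\Phi'(1)-2)\,C_1\theta/\Sigma_1\ge\theta^{-2}.
\]
If $\Sigma_1<15C_1\theta$, Cantelli's inequality gives $\bQ(\zeta\ge-\delta\theta/8)\ge c$, and Chebyshev's inequality gives $\bQ(\zeta>(C_0-1)\theta)\le c/2$ for large $C_0$. This proves \eqref{endpoint}.

\smallskip\noindent\emph{Step 3: Removing exceptional sequences.} Regard $1,\dots,N$ as arranged on a cycle. By \eqref{density} and union bounds, each of the following has negligible $\bQ$-probability.
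\begin{itemize}
\item Property (A) fails. By \eqref{signs}, the probability is at most $100N^2de^{-2\theta}+10Ne^{-\theta}$.
\item Some cyclic interval $J$ of length $m\in[2,\theta^{1/8}]$ has $R_m(\sum_{j\in J}Y_j)>e^{-\delta\theta}$. Such an interval meets at most three blocks, and Lemma \ref{short} applies.
\item Some cyclic interval violates \eqref{sparse}. For $i\in\cS$ we have $\bE e^{|Y_{1,i}|}\le1+4\bE|Y_{1,i}|\le e^{4g_i/u_i}$, so each interval does so with probability at most $e^{-\sqrt\theta}$.
\end{itemize}
On the event in \eqref{window}, every cyclic interval satisfies \eqref{dense}, by the choice of $\beta$. Lemma \ref{long} then takes care of the long intervals.

Let $\Gamma_0$ be the set of sequences that satisfy (A), the bound in (B) for every cyclic interval of length at least $2$, and $-\delta\theta/4\le\sigma_N\le C_0\theta$. The events in \eqref{window} and \eqref{endpoint} are independent, so $\bQ(\Gamma_0)\ge\theta^{-4}/2$. By \eqref{density} with $j=B$, we get $\mu^{\otimes N}(\Gamma_0)\ge e^{-\delta\theta/8}\theta^{-4}/2$.

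Both $\Gamma_0$ and $\mu^{\otimes N}$ are invariant under rotation. Rotating a sequence to start after a minimum of $(\sigma_j)_{0\le j\le N}$ makes all partial sums at least $\min\{0,\sigma_N\}$. So imposing (C) loses at most a factor $N$. Finally, $0\le(1-a_1)x_{N,1}\le\sum_j\varphi(y_j)\le N+C_0$, so imposing (D) with the most likely $t_0$ loses at most a factor $N+C_0+1$. The remaining measure is at least $e^{-\delta\theta/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{UB}]
Put $\kappa:=K/(\theta_*\log\theta_*)^2$ for a large absolute constant $K$, and take $\theta_0$ large enough that $\kappa\le1/2$. Define $\theta>\theta_*$ by $g(\theta)=(1-\kappa)\theta$. Then \eqref{standing} holds, and $\theta\le2\theta_*$ because $g$ is nonincreasing. Take $N,t_0,\Gamma$ from Lemma \ref{good}. The constants there do not depend on $K$, so we may choose $K$ to ensure $N\kappa\ge C_0+5$. Let
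\[
q:=e^{-H}=e^{\kappa\theta}e^{-\theta}/Z\le e^{2\kappa\theta_*}q_* .
\]
It suffices to show that $q\ge q_L(a)$.

\smallskip\noindent\emph{Step 1: The second moment.} For $y\in\Gamma$ let $A_y$ be the event that the sites
\[
(x_j,\,|x_j|-j+1),\qquad2\le j\le N,
\]
are closed. We omit $j=1$ on purpose, since this makes the variance below small. A site of this form determines its index $j$. By (A), on $A_y$ these sites form a chain from $0$. Its endpoint $z$ satisfies
\begin{equation}\label{gain}
s(z)=(Ng+\sigma_N)/\theta-N+1\le-N\kappa+C_0+1\le-4 .
\end{equation}
Let $\nu$ be $\mu^{\otimes N}$ conditioned on $\Gamma$, and let $W:=q^{-(N-1)}\sum_y\nu(y)\mathbf 1_{A_y}$. Then $\E_pW=1$. Sorting pairs $y,y'$ by the set of indices at which they share a site, we get
\[
\E_pW^2\le1+\max_{y\in\Gamma}\sum_{\emptyset\ne J\subseteq\{2,\dots,N\}}q^{-\#J}\,\nu(y':x'_j=x_j\text{ for all }j\in J).
\]
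Let $J=\{j_1<\dots<j_r\}$ and $j_0=0$. Since $y'$ is monotone, there are at most $\prod_t\cN_{j_t-j_{t-1}}(x_{j_t}-x_{j_{t-1}})$ choices for its first $j_r$ steps. As $\varphi$ is additive along monotone sequences, each choice has $\mu^{\otimes j_r}$-measure
\[
Z^{-j_r}e^{-\theta\varphi(x_{j_r})}=q^{j_r}e^{-\sigma_{j_r}}.
\]
By (C) and the bound on $\mu^{\otimes N}(\Gamma)$, the term of $J$ is therefore at most
\[
e^{\delta\theta/2}\prod_{t=1}^rR_{j_t-j_{t-1}}(x_{j_t}-x_{j_{t-1}}).
\]
Suppose that $J$ consists of $\ell$ maximal runs of consecutive integers. Because $j_1\ge2$, exactly $\ell$ of the differences $j_t-j_{t-1}$ exceed $1$. By (B), the product is at most $e^{-\ell\delta\theta}$. There are at most $N^{2\ell}$ such sets $J$, and so
\[
\P_p(W=0)\le\E_pW^2-1\le e^{\delta\theta/2}\sum_{\ell\ge1}(N^2e^{-\delta\theta})^\ell\le e^{-\delta\theta/4}.
\]

\smallskip\noindent\emph{Step 2: Restarting.} Let $T:=\lceil(t_0+1)/(1-a_1)\rceil$, and let $e_1,\dots,e_{d+1}$ be the unit vectors. By (A) and (D), the events $A_y$ involve only sites with first coordinate in $I=\{0,\dots,T-1\}$. If $W>0$, take the first $y$, in a fixed order, for which $A_y$ occurs. With $z$ the endpoint of its chain, set
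\[
U:=z+(T-x_{N,1})(e_1+e_{d+1}).
\]
By (D) and \eqref{gain}, $s(U)\le s(z)+2\le-2$. If $W=0$, set $U:=T(e_1+e_{d+1})$, so that $s(U)\le t_0+2\le2\theta^3$. In both cases $0$ forces $U$, and $\E_p[s(U)]<0$ for large $\theta$. The set $\Gamma$ is finite by (C). Lemma \ref{nonexist}, with $\pi$ the first coordinate, gives $q\ge q_L(a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{UBcrude}]
Let $x_i:=\lfloor1/(4d(1-a_i))\rfloor$ and $m:=\prod_i(x_i+1)$, so that $\varphi(x)\le1/4$. We claim that $q_L(a)\le2/m$, and may assume $m>2$. At $q=2/m$, with probability more than $1/2$ one of the $m-1$ sites $(y,|y|-1)$ with $0\le y\le x$, $y\ne0$, is closed. Let $U:=(x,|x|-1)$ in that case, and $U:=(x,|x|)$ otherwise. Lemma \ref{nonexist} applies with $\pi(y)=\sum_iy_i$ and $I=\{1,\dots,|x|\}$. Hence $q_L(a)\le2(4d)^d\prod_i(1-a_i)$. At $\theta=1$ we have $Z_i\le4/(1-a_i)$, so $q_*(a)\ge e^{-1}4^{-d}\prod_i(1-a_i)$.
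\end{proof}

\begin{proof}[Proof of Proposition \ref{UBalpha}]
Let $\gamma_{d,k}\lambda^{1/k}>1$ and $q=\lambda\eps^k$. Choose $t$ with $\E D_\lambda(t)>t$. By monotone convergence, this remains true if only chains inside a large box $\Lambda$ are allowed. Let $z=(x,h)$ minimize $l$ among the endpoints of chains from $0$ that lie in $\Lambda$, have strictly increasing $v$, and end with $|v|\le t$. By (P) and Fatou's lemma, $\E_p[-l(z)]>t$ for small $\eps$.

Put $\pi(x)=x_1+\dots+x_k$, $T=\lfloor t/\eps\rfloor$ and $U:=z+(T-\pi(x))(e_1+e_{d+1})$. Then $z\preceq U$ and $s(U)\le l(z)+t$. Lemma \ref{nonexist} with $I=\{1,\dots,T\}$ gives $q\ge q_L(\alpha,d,k)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound and the optimality are Propositions \ref{LB} and \ref{LBsharp}. Recall that $\theta_*\ge\log(2d)$. The upper bound follows from Proposition \ref{UB} when $d\ge e^{\theta_0}$, and from Proposition \ref{UBcrude} for the finitely many remaining $d$.
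\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Part (b) combines Propositions \ref{LBalpha} and \ref{UBalpha} with Lemma \ref{poisson}. For (a) and (c), by Theorem \ref{main} it is enough to evaluate $q_*$.

(a) Put $t=e^{-\theta}$ and $\chi(t)=kt^\eps+2dt$. The maxima of both $t/Z$ and $te^{-\chi(t)}$ are attained in $(0,1/(2d)]$. On that interval $\log Z=(1+o(1))\chi(t)$, uniformly in $t$ and $k$. For any $\beta>0$, the value $\beta\chi(t)$ lies between $\chi(t)$ and $\chi(\beta^{1/\eps}t)$. So a factor $1+o(1)$ in the exponent changes the maximum by a factor $1+o(1)$, and $q_*\sim\max_tte^{-\chi(t)}$. If $k/d^\eps\to\infty$, substitute $t=k^{-1/\eps}x$ and use $\max_xxe^{-x^\eps}=(e\eps)^{-1/\eps}$.

(c) For $k=d$ we have
\[
(1-e^{-(1+\alpha)\theta})^d(1-e^{-\eps\theta})^d\le1/Z\le(1-e^{-\eps\theta})^d .
\]
The maximum $\bar q$ of $e^{-\theta}(1-e^{-\eps\theta})^d$ equals the expression in (c). It is attained at $\theta=\eps^{-1}\log(1+\eps d)\ge\log d$. Hence $(1-d^{-\alpha})\bar q\le q_*\le\bar q$.
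\end{proof}

\end{document}
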